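\documentclass[11pt]{amsart}
\usepackage{enumerate,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\le{\leqslant}
\def\ge{\geqslant}
\newcommand{\UU}{\mathbf{U}}
\newcommand{\TT}{\mathbf{T}}
\newcommand{\RR}{\mathbf{R}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Arg}{Arg}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Angular derivatives and the Lindel\"of theorem]{Angular derivatives and the Lindel\"of theorem for harmonic mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a univalent harmonic mapping of the unit disk onto a Jordan domain. Kalaj proved that, for quasiconformal $f$, the function $U=\arg(\partial_\varphi f/z)$ extends continuously to the unit circle exactly when the boundary of the image is $C^1$, and that its boundary values are then given by the tangent angle. We replace quasiconformality by the condition that the distortion of $f$ is $o(1/(1-|z|))$. The bound $O(1/(1-|z|))$ holds for all harmonic mappings, and our condition says that the dilatation of $f$ has no finite angular derivative. It is also necessary: any other dilatation that admits a $C^1$ image admits a convex $C^1$ image for which the theorem fails. Finally, with no condition on the dilatation, we find the angular limit and the cluster set of $U$ at every boundary point whenever the image has $C^1$ boundary.
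\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of the main results}

\subsection{Harmonic mappings}
Let $\UU$ be the unit disk and $\TT$ the unit circle, and write $z=re^{i\varphi}$. In this paper a \emph{harmonic mapping} is a sense-preserving harmonic homeomorphism $f=a+\overline b$ of $\UU$ onto a bounded Jordan domain $\Omega$, where $a$ and $b$ are analytic. We put $\gamma=\partial\Omega$, and we call $\gamma$ and $\Omega$ \emph{smooth} if $\gamma$ has a $C^1$ parametrization with non-vanishing derivative. By Lewy's theorem \cite{duren} the Jacobian $J_f=|a'|^2-|b'|^2$ is positive. The \emph{dilatation} and the \emph{distortion} of $f$ are
$$\omega=\frac{b'}{a'}\colon\UU\to\UU,\qquad K_f=\frac{1+|\omega|}{1-|\omega|}.$$
The mapping is quasiconformal (q.c.) when $K_f$ is bounded. In general the Schwarz lemma gives only
\begin{equation}\label{schwarz}
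1-|\omega(z)|\ge \frac{1-|\omega(0)|}{1+|\omega(0)|}(1-|z|),\qquad\text{so that}\qquad K_f(z)=O\Big(\frac1{1-|z|}\Big).
\end{equation}

We have $f=\mathcal P[f^*]$, the Poisson integral of the boundary function $f^*$. This function may have jumps and arcs of constancy, but the cluster set of $f$ at $e^{i\varphi}$ is always a point or a straight subarc of $\gamma$ (Lemma~\ref{bdry}). For smooth $\gamma$ we can therefore define $\beta(\varphi)$ as the tangent angle of the positively oriented curve $\gamma$ on this cluster set.

The function we study is
$$U(z)=\arg\Big(\frac{\partial_\varphi f(z)}{z}\Big),\qquad 0<|z|<1 .$$
It has a single-valued real-analytic branch, because $\partial_\varphi f/z$ is the product of the zero-free analytic function $ia'$ and the function $1-\overline{zb'}/(za')$, whose real part is positive. Formulas for $U$ are understood up to an additive multiple of $2\pi$.

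\subsection{Angular derivatives}
An analytic function $\omega\colon\UU\to\UU$ has a \emph{finite angular derivative} at $\zeta\in\TT$ if
$$\liminf_{z\to\zeta}\frac{1-|\omega(z)|}{1-|z|}<\infty .$$
Let $E(\omega)$ be the set of these points. We use the Julia--Carath\'eodory theorem \cite[Chapter~4]{shapiro} in the following form: if $\zeta\in E(\omega)$, then there is $\omega(\zeta)\in\TT$ such that
\begin{equation}\label{JC}
\omega(z)=\omega(\zeta)+O(|z-\zeta|)\quad\text{in every Stolz angle at }\zeta .
\end{equation}
By compactness of $\TT$, the dilatation of $f$ satisfies $E(\omega)=\emptyset$ if and only if
\begin{equation}\label{littleo}
\lim_{|z|\to1}(1-|z|)K_f(z)=0 .
\end{equation}
This is far weaker than quasiconformality. It holds even for some Blaschke products $\omega$ (see \cite{shapiro}), and then $K_f\to\infty$ along almost every radius.

We also need the closed set $S(\omega)$ that remains when we delete from $\TT$ all open arcs across which $\omega$ continues analytically with $|\omega|=1$ on the arc. Clearly
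\begin{equation}\label{SE}
\TT\setminus S(\omega)\subset E(\omega).
\end{equation}
The set $S(\omega)$ is uncountable unless $\omega$ is an inner function with at most countably many singular points on $\TT$.

\subsection{The Lindel\"of theorem}
Lindel\"of's theorem says that a conformal mapping $f$ of $\UU$ onto a Jordan domain has smooth boundary curve if and only if $\arg f'$ is continuous up to $\TT$; see \cite[Theorem~3.2]{pom}, and \cite{gmr} for another proof. For conformal $f$ we have $U=\arg f'+\pi/2$, so the following result of Kalaj contains it.

\begin{proposition}\cite{kalaj}\label{kal}
Let $f$ be a q.c. harmonic mapping. Then $U$ extends continuously to $\TT$ if and only if $\gamma$ is smooth, and in that case
\begin{equation}\label{formula}
U(e^{i\varphi})=\beta(\varphi)-\varphi .
\end{equation}
\end{proposition}

The argument in \cite{kalaj} rests on the $A_\infty$ property of $|\partial_tf^*|$. Later results on smooth image domains, such as the H\"older estimates of \cite{kalaj2} and the bi-Lipschitz theorem for Dini-smooth domains in \cite{kz}, also concern q.c. mappings.

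The boundary behaviour of harmonic mappings that are not q.c. was studied by Hengartner and Schober \cite{hs1,hs2}, Bshouty and Hengartner \cite{bh} and Laugesen \cite{lau}. Closest to our subject are the papers of Bshouty, Lyzzaik and Weitsman \cite{blw} and of Bshouty, Chen, Evdoridis and Rasila \cite{bcer}. For convex images they relate the continuity of $f^*$ at a point to the behaviour of $\omega$ there, in \cite{bcer} through integrals of $(1-|\omega|^2)/(1-|z|^2)$. We know of no earlier version of Proposition~\ref{kal} for unbounded distortion.

\subsection{New results}
Neither implication of Proposition~\ref{kal} holds for all harmonic mappings (Examples~\ref{ex1} and~\ref{ex2}). Our first result is that both hold as soon as the $O$ in \eqref{schwarz} is improved to $o$.

\begin{theorem}\label{main}
Let $f$ be a harmonic mapping whose dilatation has no finite angular derivative, that is, which satisfies \eqref{littleo}. Then $U$ extends continuously to $\TT$ if and only if $\gamma$ is smooth, and in that case \eqref{formula} holds.
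\end{theorem}

No weaker condition on the dilatation will do.

\begin{theorem}\label{exact}
For an analytic function $\omega\colon\UU\to\UU$ the following are equivalent.
\begin{enumerate}
\item $\omega$ has no finite angular derivative.
\item There are harmonic mappings with dilatation $\omega$ onto smooth Jordan domains, and for each of them $U$ extends continuously to $\TT$ and satisfies \eqref{formula}.
\end{enumerate}
More precisely, a harmonic mapping with dilatation $\omega$ onto a smooth Jordan domain exists if and only if $S(\omega)$ is uncountable. In that case, for every $\zeta=e^{i\varphi}\in E(\omega)$ there is such a mapping, with convex image, for which the radial limit of $U$ at $\zeta$ is not $\beta(\varphi)-\varphi$. If moreover $\zeta\in S(\omega)$, then for this mapping $U$ has no limit at $\zeta$.
\end{theorem}

In terms of the size of the distortion we obtain two sharp thresholds.

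\begin{corollary}\label{thresholds}
The conclusion of Theorem~\ref{main} holds whenever $K_f\in L^2(\UU)$. On the other hand, for every $\varepsilon>0$ there is a harmonic mapping onto a smooth convex domain such that
$$K_f(z)\le1+\frac{\varepsilon}{1-|z|},\qquad K_f\in\bigcap_{q<2}L^q(\UU),$$
and $U$ has no limit at $z=1$.
\end{corollary}

Both theorems depend on a description of $U$ that requires nothing of the dilatation. Let $\gamma$ be smooth. Then $df^*=\tau\,d\mu$, where $\mu=|df^*|$ is a finite measure on $\TT$ and $\tau(e^{it})=e^{i\beta(t)}$ is continuous (Lemma~\ref{smooth}). For $|z|\le1$ put
\begin{equation}\label{MW}
M(z)=\int_\TT\frac{d\mu(\xi)}{|\xi-z|^2}\in(0,\infty],\qquad W(z)=\int_\TT\frac{\tau(\xi)\,d\mu(\xi)}{|\xi-z|^2},
\end{equation}
the second integral being defined where $M(z)<\infty$.

\begin{theorem}\label{cluster}
Let $f$ be any harmonic mapping onto a smooth Jordan domain and let $\zeta=e^{i\varphi}\in\TT$. If $M(\zeta)<\infty$, then $W(\zeta)/\tau(\zeta)\notin(-\infty,0]$. We may therefore define
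$$\delta(\zeta)=\begin{cases}\Arg\big(W(\zeta)/\tau(\zeta)\big)\in(-\pi,\pi),& M(\zeta)<\infty,\\ 0,& M(\zeta)=\infty,\end{cases}$$
and the following statements hold.
\begin{enumerate}
\item $U$ has the angular limit $\beta(\varphi)-\varphi+\delta(\zeta)$ at $\zeta$.
\item If $\zeta\notin\supp\mu$, this is an unrestricted limit. If $\zeta\in\supp\mu$, the cluster set of $U$ at $\zeta$ is the closed interval with endpoints $\beta(\varphi)-\varphi$ and $\beta(\varphi)-\varphi+\delta(\zeta)$.
\item $\delta(\zeta)=0$ unless $\omega$ has a finite angular derivative at $\zeta$.
\end{enumerate}
\end{theorem}

\begin{remark}
The existence clause in Theorem~\ref{exact}(2) only excludes those inner functions, finite Blaschke products among them, for which no image is smooth and \eqref{formula} has no meaning. We do not decide whether each of them is the dilatation of a mapping for which $U$ extends continuously.
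\end{remark}

Section~2 contains the lemmas, and Section~3 the proofs of the results above and two examples. As in \cite{kalaj}, we write $\partial_\varphi f$ as the Poisson integral of $df^*$ and separate the near and the far part of the circle. We use no weights and do not use Proposition~\ref{kal}. The main new step is Lemma~\ref{key}, which treats the points where the far part is not negligible. The other is Lemma~\ref{exist}, which constructs convex mappings with prescribed dilatation and prescribed tangent angle.

\section{Auxiliary results}

We identify functions and measures on $\TT$ with $2\pi$-periodic ones on $\RR$. We use a standard property of the Poisson integral: if $f^*$ is bounded and has one-sided limits $f^*(t\pm)$, then the cluster set of $\mathcal P[f^*]$ at $e^{it}$ is the segment $[f^*(t-),f^*(t+)]$. The first lemma is essentially in \cite{hs1}; see also \cite[Chapter~3]{duren}.

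\begin{lemma}\label{bdry}
Let $f$ be a harmonic mapping, and let $g\colon\RR\to\gamma$ be an $L$-periodic positively oriented parametrization of $\gamma$, injective modulo $L$. Then $f=\mathcal P[g\circ\psi]$, where $\psi$ is nondecreasing and $\psi(t+2\pi)=\psi(t)+L$. The cluster set of $f$ at $e^{it}$ is $g([\psi(t-),\psi(t+)])$, and it is a point or a segment.
\end{lemma}

\begin{proof}
We may take $L=2\pi$. Choose a sense-preserving homeomorphism $\Phi\colon\overline\Omega\to\overline\UU$ with $\Phi(f(0))=0$ and $\Phi(g(s))=e^{is}$. Put $h=\Phi\circ f$ and let $\alpha(t,r)$ be a continuous branch of $\arg h(re^{it})$ on the strip $\RR\times(0,1)$. Then $\alpha(t+2\pi,r)=\alpha(t,r)+2\pi$. All cluster sets of $f$ lie on $\gamma$, and radial limits exist almost everywhere. So for almost every $t$ the limit $\psi(t)=\lim_{r\to1}\alpha(t,r)$ exists, and $f^*(t)=g(\psi(t))$.

The map $(t,r)\mapsto(\alpha(t,r),|h(re^{it})|)$ is a sense-preserving homeomorphism of the strip. It takes the vertical segments to disjoint curves that cross the strip in the same order. Hence $\psi$ is nondecreasing, and we extend it to $\RR$ monotonically.

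Suppose that $\psi$ jumps at $t$. The points $g(\psi(t\pm))$ are distinct, since $f^*$ is not constant. The segment joining them is the cluster set at $e^{it}$, so it is one of the two subarcs of $\gamma$ with these endpoints. It is not $g([\psi(t+),\psi(t-)+2\pi])$, because that arc contains the values of $f^*$ and $f(\UU)$ is open.
\end{proof}

\begin{lemma}\label{smooth}
Let $f$ be a harmonic mapping. The curve $\gamma$ is smooth if and only if $df^*=\tau\,d\mu$, where $\mu$ is a finite positive measure and $\tau\colon\TT\to\TT$ is continuous and constant on each component of $\TT\setminus\supp\mu$. In that case $\tau=e^{i\beta}$.
\end{lemma}

\begin{proof}
If $\gamma$ is smooth, apply Lemma~\ref{bdry} with the arc-length parametrization $g$. The function $g'$ is constant on each interval $[\psi(t-),\psi(t+)]$. So $\tau=g'\circ\psi$ is continuous, and $df^*=\tau\,d\psi$. Take $\mu=d\psi$.

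Conversely, let $m$ be the nondecreasing function on $\RR$ with $dm=d\mu$ and $m(0-)=0$. For $s\in\RR$ choose $t(s)$ with $m(t(s)-)\le s\le m(t(s)+)$. By the hypothesis on $\tau$, the value $\tau(t(s))$ does not depend on the choice. It is continuous in $s$, since for $s_n\to s$ every limit point of $t(s_n)$ is a possible choice of $t(s)$. Thus
$$\Gamma(s)=f^*(0-)+\int_0^s\tau(t(\sigma))\,d\sigma$$
is a $C^1$ curve with $|\Gamma'|=1$. It satisfies $\Gamma(m(t\pm))=f^*(t\pm)$ and is affine on the intervals $[m(t-),m(t+)]$. By Lemma~\ref{bdry} it runs monotonically once around $\gamma$, in the positive direction, in each period $\mu(\TT)$. So it is the arc-length parametrization of $\gamma$.
\end{proof}

We record some formulas. They hold whenever $f=a+\overline b=\mathcal P[f^*]$ and $df^*=\tau\,d\mu$, with $\mu$ finite and positive and $\tau$ continuous and unimodular. Put
$$D=\partial_\varphi f,\qquad A=iza',\qquad B=izb'.$$
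Then $D$ is the Poisson integral of $\tau\,d\mu$, so with $W$ as in \eqref{MW}
\begin{equation}\label{D}
D(z)=A(z)+\overline{B(z)}=\frac{1-|z|^2}{2\pi}\,W(z).
\end{equation}
Since $\int\tau\,d\mu=0$, separating the analytic and the antianalytic part gives
\begin{equation}\label{AB}
A(z)=\frac1{2\pi}\int_\TT\frac{z}{\xi-z}\,\tau\,d\mu,\qquad B(z)=\frac1{2\pi}\int_\TT\frac{z}{\xi-z}\,\overline\tau\,d\mu .
\end{equation}
For a harmonic mapping we have $B=\omega A$.

The proof of the second part of the next lemma is a form of the known concavity of the boundary on arcs where $|\omega|=1$; compare \cite{bh} and \cite[Chapter~7]{duren}.

\begin{lemma}\label{spec}
Let $f$ be a harmonic mapping with $df^*=\tau\,d\mu$ as above. Then $S(\omega)\subset\supp\mu$. If $\gamma$ is smooth, then $S(\omega)$ is uncountable.
\end{lemma}

\begin{proof}
Suppose that $\mu$ vanishes on an open arc $I$. By \eqref{AB} and \eqref{D}, the functions $A$ and $B$ continue analytically across $I$, and $A+\overline B=0$ on $I$. So $\omega=B/A$, being bounded in $\UU$, continues analytically across $I$ with $|\omega|=1$ on $I$. This proves the first claim.

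Now let $\gamma$ be smooth. Take $\tau=e^{i\beta}$ with $\beta$ continuous, so that $\beta(2\pi)=\beta(0)+2\pi$. Let $I$ be an open arc disjoint from $S(\omega)$. On $I$ we have $\omega(e^{it})=e^{i\alpha(t)}$ with $\alpha'=|\omega'|>0$. Consider the identity
$$\overline D-\omega D=(1-|\omega|^2)\overline A .$$
On compact subarcs of $I$ we have $1-|\omega(re^{it})|^2=O(1-r)$, while $\int|A(re^{it})|\,dt=O(\log\frac1{1-r})$ by \eqref{AB}. Also $D(re^{it})\,dt\to\tau\,d\mu$ weakly as $r\to1$. Hence $\overline\tau=\omega\tau$ on $I\cap\supp\mu$, that is, $2\beta+\alpha\in2\pi\mathbf Z$ there.

On a short subarc $I'$ of $I$ the function $2\beta+\alpha$ is therefore constant on $I'\cap\supp\mu$, so $\beta$ decreases on that set. As $\beta$ is constant on the complementary intervals, it is nonincreasing on $I'$. Thus $\beta$ is nonincreasing near every point outside $S(\omega)$. For each $y\in(\beta(0),\beta(2\pi))$, the largest $t\in(0,2\pi)$ with $\beta(t)=y$ must then belong to $S(\omega)$. Different values of $y$ give different points.
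\end{proof}

\begin{lemma}\label{asym}
Let $\gamma$ be smooth, let $\zeta\in\TT$, and put $s(z)=M(\zeta)/M(z)$ when $M(\zeta)<\infty$. As $z\to\zeta$ in $\UU$,
\begin{equation}\label{asy}
\frac{W(z)}{M(z)}=\begin{cases}\tau(\zeta)+o(1),& M(\zeta)=\infty,\\[1mm]
s(z)\dfrac{W(\zeta)}{M(\zeta)}+(1-s(z))\,\tau(\zeta)+o(1),& M(\zeta)<\infty.\end{cases}
\end{equation}
In the first case $M(z)\to\infty$. In the second case $s$ has angular limit $1$ at $\zeta$, and its cluster set at $\zeta$ is $[0,1]$ if $\zeta\in\supp\mu$ and $\{1\}$ otherwise.
\end{lemma}

\begin{proof}
By Fatou's lemma, $\liminf_{z\to\zeta}M(z)\ge M(\zeta)>0$. Put
$$R(z)=W(z)-\tau(\zeta)M(z)=\int_\TT\frac{\tau(\xi)-\tau(\zeta)}{|\xi-z|^2}\,d\mu(\xi).$$
Given $\varepsilon>0$, choose an open arc about $\zeta$ on which $|\tau-\tau(\zeta)|<\varepsilon$. This arc contributes at most $\varepsilon M(z)$ to $|R(z)|$, and the contribution of its complement is continuous at $\zeta$. Hence $R(z)=o(M(z))$ if $M(\zeta)=\infty$. If $M(\zeta)<\infty$, we get
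$$\limsup_{z\to\zeta}\frac{|R(z)-R(\zeta)|}{M(z)}\le2\varepsilon .$$
This proves \eqref{asy}.

Let $M(\zeta)<\infty$. In a Stolz angle at $\zeta$ we have $|\xi-z|\ge c|\xi-\zeta|$ for all $\xi\in\TT$, so $s\to1$ there by dominated convergence. The cluster set of $s$ is thus a connected subset of $[0,1]$ containing $1$. If $\zeta\notin\supp\mu$, then $M$ is continuous at $\zeta$. If $\zeta\in\supp\mu$, then $M$ is unbounded in every neighbourhood of $\zeta$ in $\UU$; otherwise the Poisson integral $(1-|z|^2)M(z)/2\pi$ of $\mu$ would tend to zero uniformly on an arc about $\zeta$. So $0$ is then a cluster value of $s$.
\end{proof}

In the second case of the following proof we pass from $f$ to the analytic function $a+b$. This device comes from the shear construction of Clunie and Sheil-Small \cite{css}.

\begin{lemma}\label{key}
Let $\gamma$ be smooth, let $\zeta\in\TT$, and suppose that $M(\zeta)<\infty$. Then $W(\zeta)/\tau(\zeta)\notin(-\infty,0]$. If $\zeta\notin E(\omega)$, then $W(\zeta)/\tau(\zeta)$ is real and positive.
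\end{lemma}

\begin{proof}
The measure $\mu$ has no atom at $\zeta$, so $f$ has a limit there. After rotations and a translation we may assume that $\zeta=1$, $\tau(1)=1$ and $f(z)\to0$ as $z\to1$. There is a square $Q=\{u+iv:|u|,|v|<\varepsilon\}$ such that
\begin{equation}\label{graph}
\Omega\cap Q=\{u+iv:\ |u|<\varepsilon,\ \chi(u)<v<\varepsilon\},
\end{equation}
where $\chi$ is $C^1$, $|\chi|<\varepsilon$ and $\chi(0)=\chi'(0)=0$. In particular,
\begin{equation}\label{half}
\text{if }p_n\in\Omega,\ \lambda_n\downarrow0\text{ and }p_n/\lambda_n\to p,\text{ then }\im p\ge0 .
\end{equation}

Put $V=W(1)/\pi$. We have $M(1)<\infty$ and $\xi/(\xi-1)^2=-|\xi-1|^{-2}$ on $\TT$. By \eqref{AB} and dominated convergence, $A$, $B$, $A'$ and $B'$ therefore have angular limits at $1$, equal to $A_0$, $B_0$, $-V/2$ and $-\overline V/2$, say. By \eqref{D}, $A_0+\overline{B_0}=0$. Write $z=e^{iw}$ with $w=x+iy$. All expansions below are for $w\to0$ with $|x|\le y$. We have
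\begin{equation}\label{ABexp}
A=A_0-\tfrac i2Vw+o(|w|),\qquad B=-\overline{A_0}-\tfrac i2\overline Vw+o(|w|).
\end{equation}
Let $F(w)=f(e^{iw})$ and $N=2iA_0$. Since $F_x=A+\overline B$ and $F_y=i(A-\overline B)$, we get
\begin{equation}\label{Fexp}
\begin{gathered}
F_x=Vy+o(|w|),\qquad F_y=N+Vx+o(|w|),\\
F=Ny+Vxy+o(|w|^2).
\end{gathered}
\end{equation}

\emph{Case 1: $N\ne0$.} On the radius ending at $1$ the function $|A|$ tends to a positive limit, and
$$1-|\omega|\le\frac{|A+\overline B|}{|A|}=O(1-r).$$
So $1\in E(\omega)$. At $w=iy$, by \eqref{Fexp} and \eqref{schwarz},
$$y\im(\overline VN)+o(y)=\im(\overline{F_x}F_y)=|A|^2(1-|\omega|^2)\ge c_0y$$
with $c_0>0$. Hence $\im(\overline VN)>0$. Since $F(iy)/y\to N$, \eqref{half} gives $\im N\ge0$. These two inequalities exclude $V\in(-\infty,0]$.

\emph{Case 2: $N=0$.} It suffices to show that $V>0$. We have $F(\pm y+iy)/y^2\to\pm V$, so $V$ is real by \eqref{half}.

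Let $G=a+b$. Then $\re G=\re f$ and $G'=(1+\omega)a'\ne0$. So
$$G\circ f^{-1}(u+iv)=u+ik(u,v)$$
with a real function $k$, and comparing Jacobians we find
\begin{equation}\label{mono}
\frac{\partial k}{\partial v}=\frac{|G'|^2}{J_f}\circ f^{-1}>0 .
\end{equation}
By \eqref{graph}, every vertical line meets $\Omega\cap Q$ in a connected set. Hence $G$ is injective on $f^{-1}(\Omega\cap Q)$. This set contains a disk internally tangent to $\TT$ at $1$. Koebe's distortion theorem in that disk gives $|G'(r)|\ge c_1(1-r)$ for $r$ near $1$, with $c_1>0$. On the other hand, by \eqref{ABexp},
$$\frac{d}{dw}G(e^{iw})=A+B=-iVw+o(|w|).$$
It follows that $V\ne0$ and that, for some constant $G_0$,
\begin{equation}\label{Gexp}
G(e^{iw})=G_0-\tfrac i2Vw^2+o(|w|^2).
\end{equation}

For small $y$, the function $\re F=Vxy+o(y^2)$ has opposite signs at $\pm y+iy$. So it vanishes at a point $w_y=x_y+iy$ with $|x_y|<y$, and necessarily $x_y=o(y)$. By \eqref{graph}, $F(w_y)=iv_y$ with $v_y>0$, and $v_y\to0$. Now \eqref{Gexp} gives
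$$k(0,v_y)=\im G(e^{iw_y})=\im G_0+\tfrac12Vy^2+o(y^2).$$
By \eqref{mono}, $k(0,\cdot)$ is strictly increasing on $(0,\varepsilon)$. The last formula shows that its limit at $0$ is $\im G_0$. Hence $k(0,v_y)>\im G_0$, and so $V>0$.
\end{proof}

The mapping theorem of Hengartner and Schober \cite{hs2} prescribes the dilatation and a target domain. We prescribe the dilatation and the tangent angle as a function on $\TT$. This is a linear Riemann--Hilbert problem, which we solve by the classical method of taking logarithms. The last step of the proof is a variant of the Rad\'o--Kneser--Choquet argument.

\begin{lemma}\label{exist}
Let $\omega\colon\UU\to\UU$ be analytic. Let $\beta\colon\RR\to\RR$ be continuous and nondecreasing with $\beta(t+2\pi)=\beta(t)+2\pi$, and put $\tau=e^{i\beta}$. Then there are a probability measure $\mu$ on $\TT$ and a harmonic mapping $f$ onto a convex domain such that $f$ has dilatation $\omega$ and $df^*=\tau\,d\mu$.
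\end{lemma}

\begin{proof}
First suppose that $\beta\in C^\infty$ and that $\omega$ is analytic on $\overline\UU$ with $|\omega|<1$ there. Put $\eta=\tau^2\omega$ on $\TT$. Let $H$ be analytic in $\UU$ and smooth on $\overline\UU$ with
$$\im H(e^{it})=\beta(t)-t-\Arg(1-\eta(e^{it})).$$
Put $A=ze^{H}$ and $B=\omega A$. On $\TT$ we have $A=\rho\,\tau(1-\overline\eta)$ with $\rho>0$, and therefore
$$A+\overline B=\rho\,\tau(1-\overline\eta)+\rho\,\tau\,\overline\eta(1-\eta)=\rho\,(1-|\omega|^2)\,\tau .$$
Define $a,b$ by $iza'=A$, $izb'=B$ and $a(0)=b(0)=0$. Then $f=a+\overline b$ satisfies $df^*=\tau\,d\mu$ with $d\mu=\rho(1-|\omega|^2)\,dt$, and $a'$ has no zeros. By adding a real constant to $H$ we arrange that $\mu(\TT)=1$.

In general, apply this to $\omega_n(z)=\omega(r_nz)$, where $r_n\uparrow1$, and to mollifications $\beta_n\to\beta$. Along a subsequence, $\mu_n$ converges weakly to a probability measure $\mu$, and $\int\tau\,d\mu=0$. By \eqref{AB}, $a_n$ and $b_n$ converge locally uniformly to functions $a$ and $b$ with $b'=\omega a'$. For $f=a+\overline b$ the derivative $\partial_\varphi f$ is the Poisson integral of $\tau\,d\mu$. Hence $f=\mathcal P[f^*]$, where $f^*$ is a primitive of $\tau\,d\mu$. In particular $f$ is not constant, so $a'\not\equiv0$. By Hurwitz's theorem $a'$ has no zeros, and $J_f>0$.

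Let $C$ be the closed convex hull of the one-sided limits of $f^*$. Since $f$ is open, it maps $\UU$ into the interior $\Omega$ of $C$. Fix $t_0$. The periodic function $\ell=\im(e^{-i\beta(t_0)}f^*)$ satisfies $d\ell=\sin(\beta-\beta(t_0))\,d\mu$. It is continuous at $t_0$, and on $[t_0,t_0+2\pi]$ it is first nondecreasing and then nonincreasing. So it attains its minimum at $t_0$. Thus the segment $[f^*(t_0-),f^*(t_0+)]$ lies on a supporting line of $C$. All cluster sets of $f$ therefore lie on $\partial\Omega$, and $f\colon\UU\to\Omega$ is a proper local homeomorphism. As $\Omega$ is simply connected, $f$ is a homeomorphism onto $\Omega$.
\end{proof}

\section{Proof of main results}

\begin{proof}[Proof of Theorem~\ref{cluster}]
The first assertion and (3) follow from Lemma~\ref{key}. By Lemmas~\ref{asym} and~\ref{key}, the cluster set of $W/(\tau(\zeta)M)$ at $\zeta$ is a compact subset of $\mathbf C\setminus(-\infty,0]$. By \eqref{D} we thus have, for $z\in\UU$ near $\zeta=e^{i\varphi}$,
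$$U(z)=\beta(\varphi)-\arg z+\Arg\frac{W(z)}{\tau(\zeta)M(z)},$$
up to a constant multiple of $2\pi$. If $M(\zeta)=\infty$, then $\zeta\in\supp\mu$ and the last term tends to $0$. If $M(\zeta)<\infty$, the argument of
$$s\,\frac{W(\zeta)}{\tau(\zeta)M(\zeta)}+1-s$$
moves monotonically from $0$ to $\delta(\zeta)$ as $s$ runs through $[0,1]$. So (1) and (2) follow from Lemma~\ref{asym}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
a) Let $\gamma$ be smooth. Since $E(\omega)=\emptyset$, Theorem~\ref{cluster} gives $\delta\equiv0$. So $U$ has the unrestricted limit $\beta(\varphi)-\varphi$ at every point $e^{i\varphi}$.

b) Suppose that $U$ extends continuously to $\TT$. Then $\tau=D/|D|$ extends continuously to the annulus $1/2\le|z|\le1$. Divide $[0,2\pi]$ into $n$ intervals $[t_{j-1},t_j]$ so short that, for $1/2\le r<1$, the direction $\tau(re^{it})$ differs from $\tau(re^{it_j})$ by an angle of at most $\pi/3$ on $[t_{j-1},t_j]$. Then
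$$\int_0^{2\pi}|D(re^{it})|\,dt\le2\sum_{j=1}^n|f(re^{it_j})-f(re^{it_{j-1}})|\le4n\sup|f| .$$
So for some sequence $r\to1$ the measures $|D(re^{it})|\,dt$ converge weakly to a finite positive measure $\mu$, and $D(re^{it})\,dt\to\tau\,d\mu$. Since $f(re^{it})\to f^*(t)$ in $L^1$, we obtain $df^*=\tau\,d\mu$. By \eqref{SE} we have $S(\omega)=\TT$, and Lemma~\ref{spec} gives $\supp\mu=\TT$. By Lemma~\ref{smooth}, $\gamma$ is smooth.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{exact}]
a) \emph{Smooth images.} If a smooth image exists, then $S(\omega)$ is uncountable by Lemma~\ref{spec}. Conversely, let $S(\omega)$ be uncountable. Choose a closed interval $J$, contained in $(0,\pi)$ or in $(\pi,2\pi)$, that meets $S(\omega)$ in an uncountable set. This compact set carries a probability measure $\nu$ without atoms. For any real $\beta_0$ define
$$\beta(t)=\beta_0+2\pi\,\nu([0,t]),\qquad0\le t\le2\pi,$$
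and extend by $\beta(t+2\pi)=\beta(t)+2\pi$. Let $f$ and $\mu$ be given by Lemma~\ref{exist}. By Lemma~\ref{spec}, $\supp\nu\subset S(\omega)\subset\supp\mu$. So $\tau=e^{i\beta}$ is constant on the components of $\TT\setminus\supp\mu$. By Lemma~\ref{smooth}, the convex domain $f(\UU)$ is smooth and $\beta$ is its tangent angle.

b) \emph{Failure at a point of $E(\omega)$.} Let $S(\omega)$ be uncountable and $\zeta\in E(\omega)$. After a rotation, $\zeta=1$. In the construction of a), choose $\beta_0$ so that $\tau_0=e^{i\beta_0}=\tau(1)$ satisfies
$$\tau_0^2\,\omega(1)=-1 .$$
We show that $\delta(1)\ne0$.

The real measure $d\sigma=\sin(\beta-\beta_0)\,d\mu=\im(\overline{\tau_0}\,df^*)$ is supported in $J$ and has total mass zero. It is not the zero measure, because $f(\UU)$ is not contained in a line. Choose $t_0\in J$ with $\beta(t_0)=\beta_0+\pi$. On $J$, the measure $\sigma$ is nonnegative to the left of $t_0$ and nonpositive to the right, and it has no mass at $t_0$. The function $\kappa(t)=|e^{it}-1|^{-2}$ is strictly monotone on $J$. Hence
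\begin{equation}\label{normal}
\lim_{r\to1}\im(\overline{\tau_0}\,W(r))=\int_J\kappa\,d\sigma=\int_J(\kappa(t)-\kappa(t_0))\,d\sigma(t)\ne0 .
\end{equation}

Next put $\eta=\tau_0^2\omega$. By \eqref{AB}, the function
$$X(z):=(1-\eta(z))\,\overline{\tau_0}A(z)=\overline{\tau_0}A(z)-\tau_0B(z)=\frac i\pi\int_J\frac{z}{e^{it}-z}\,d\sigma(t)$$
is bounded near $z=1$. By \eqref{JC}, $\eta(r)=-1+O(1-r)$. Therefore, at $z=r$,
$$\re(\overline{\tau_0}D)=\re(\overline{\tau_0}A+\tau_0B)=\re\Big(\frac{1+\eta}{1-\eta}\,X\Big)=O(1-r).$$
Together with \eqref{D} and \eqref{normal}, this shows that $W(r)$ is bounded as $r\to1$. By Lemma~\ref{asym} we must have $M(1)<\infty$, and then $W(r)\to W(1)$. So $\im(\overline{\tau_0}W(1))\ne0$ by \eqref{normal}, and $\delta(1)\neq0$.

By Theorem~\ref{cluster}(1), the radial limit of $U$ at $1$ differs from $\beta(0)$ modulo $2\pi$. If $1\in S(\omega)$, then $1\in\supp\mu$, and by Theorem~\ref{cluster}(2) the function $U$ has no limit at $1$.

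c) \emph{The equivalence.} If (1) holds, then $S(\omega)=\TT$ by \eqref{SE}, and (2) follows from a) and Theorem~\ref{main}. If (2) holds, then $S(\omega)$ is uncountable by a), and $E(\omega)=\emptyset$ by b).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{thresholds}]
If $\zeta\in E(\omega)$, then \eqref{JC} gives $K_f(z)\ge c/|z-\zeta|$ in a Stolz angle at $\zeta$, so $K_f\notin L^2(\UU)$. This proves the first assertion.

For the second, let
$$\rho(\xi)=\frac{|1-\xi|}{\log^2(4/|1-\xi|)},\qquad\rho(1)=0,\qquad p=\mathcal P[\rho].$$
For $\lambda>0$ let $\omega$ be analytic in $\UU$ with $|\omega|=e^{-\lambda p}$. Then $|\omega|$ is continuous on $\overline\UU$ and less than $1$ on $\TT\setminus\{1\}$, so $S(\omega)=\TT$. Since $\rho(\xi)/|1-\xi|^2$ is integrable, $p(r)=O(1-r)$, and so $1\in E(\omega)$. Theorem~\ref{exact} provides a mapping $f$ with dilatation $\omega$ onto a smooth convex domain such that $U$ has no limit at $1$. Its distortion satisfies
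$$K_f=\coth\frac{\lambda p}2\le1+\frac2{\lambda p}.$$
By Harnack's inequality, $p(z)\ge p(0)(1-|z|)/2$. This gives the pointwise bound if $\lambda$ is large. For each $s>0$ we have $\rho(\xi)\ge c_s|1-\xi|^{1+s}$ with $c_s>0$. As $|1-z|^{1+s}$ is subharmonic, $p(z)\ge c_s|1-z|^{1+s}$. So $K_f\in L^q(\UU)$ whenever $q(1+s)<2$.
\end{proof}

We close with explicit counterexamples to the two implications of Theorem~\ref{main} when \eqref{littleo} is dropped.

\begin{example}\label{ex1}
Let $\psi=p+q$, where $p(t)=t-\sin t$ and $q(t)=\frac14(1-\cos t)^2$. Then $\psi'=(1-\cos t)(1+\frac12\sin t)$, so $e^{i\psi}$ is a real-analytic homeomorphism of $\TT$. By the Rad\'o--Kneser--Choquet theorem \cite[Chapter~3]{duren}, $f=\mathcal P[e^{i\psi}]$ is a homeomorphism of $\overline\UU$ onto itself. Here $d\mu=\psi'\,dt$, $\tau=ie^{i\psi}$ and $M(1)=\pi$. Put $\kappa(t)=|e^{it}-1|^{-2}$. Integrating by parts and pairing $t$ with $-t$, we get
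$$\im\frac{W(1)}{\tau(1)}=\int_{-\pi}^{\pi}\kappa\,\psi'\sin\psi\,dt=-2\int_0^\pi\kappa'\sin p\,\sin q\,dt>0,$$
since $\kappa'<0$, $0<p<\pi$ and $0<q<1$ on $(0,\pi)$. By Theorem~\ref{cluster}, $U$ has no limit at $1$, although $\gamma$ is a circle.
\end{example}

\begin{example}\label{ex2}
Let $\mu$ consist of unit masses at the cube roots of unity $\xi_1,\xi_2,\xi_3$, and let $df^*=i\xi\,d\mu(\xi)$. Formula \eqref{AB} gives $2\pi A=3iz/(1-z^3)$ and $B=-zA$. As in the last step of Lemma~\ref{exist}, $f$ is a harmonic mapping onto a triangle. From $|D|\ge(1-|z|)|A|$ we see that
$$W(z)=\sum_{j=1}^3\frac{i\xi_j}{|\xi_j-z|^2}$$
has no zeros on $\TT\setminus\{\xi_1,\xi_2,\xi_3\}$. Also $W/|W|\to i\xi_j$ as $z\to\xi_j$. Hence $U$ extends continuously to $\TT$, although $\gamma$ has corners.
\end{example}

\begin{thebibliography}{99}

\bibitem{bcer} D. Bshouty, J. Chen, S. Evdoridis and A. Rasila, \emph{Koebe and Carath\'eodory type boundary behavior results for harmonic mappings}, arXiv:2005.02101.

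\bibitem{bh} D. Bshouty and W. Hengartner, \emph{Boundary values versus dilatations of harmonic mappings}, J. Anal. Math. \textbf{72} (1997), 141--164.

\bibitem{blw} D. Bshouty, A. Lyzzaik and A. Weitsman, \emph{On the boundary behaviour of univalent harmonic mappings}, Ann. Acad. Sci. Fenn. Math. \textbf{37} (2012), 135--147.

\bibitem{css} J. Clunie and T. Sheil-Small, \emph{Harmonic univalent functions}, Ann. Acad. Sci. Fenn. Ser. A I Math. \textbf{9} (1984), 3--25.

\bibitem{duren} P. Duren, \emph{Harmonic mappings in the plane}, Cambridge University Press, 2004.

\bibitem{gmr} V. Ya. Gutlyanskii, O. Martio and V. Ryazanov, \emph{On a theorem of Lindel\"of}, Ann. Univ. Mariae Curie-Sk{\l}odowska Sect. A \textbf{65} (2011).

\bibitem{hs1} W. Hengartner and G. Schober, \emph{On the boundary behavior of orientation-preserving harmonic mappings}, Complex Variables Theory Appl. \textbf{5} (1986), 197--208.

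\bibitem{hs2} W. Hengartner and G. Schober, \emph{Harmonic mappings with given dilatation}, J. London Math. Soc. (2) \textbf{33} (1986), 473--483.

\bibitem{kalaj} D. Kalaj, \emph{Muckenhoupt weights and Lindel\"of theorem for harmonic mappings}, Adv. Math. \textbf{280} (2015), 301--321; arXiv:1410.8478.

\bibitem{kalaj2} D. Kalaj, \emph{Harmonic quasiconformal mappings between $C^1$ smooth Jordan domains}, Rev. Mat. Iberoam. \textbf{38} (2022), 95--111.

\bibitem{kz} D. Kalaj and D. Zhong, \emph{Local and global invertibility of pluriharmonic mappings}, arXiv:2608.11948.

\bibitem{lau} R. S. Laugesen, \emph{Planar harmonic maps with inner and Blaschke dilatations}, J. London Math. Soc. (2) \textbf{56} (1997), 37--48.

\bibitem{pom} Ch. Pommerenke, \emph{Boundary behaviour of conformal maps}, Springer, 1992.

\bibitem{shapiro} J. H. Shapiro, \emph{Composition operators and classical function theory}, Springer, 1993.

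\end{thebibliography}
\end{document}
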